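\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Lattice points in solid tori: below the exponent $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the lattice point discrepancy of a solid torus in $\R^3$ dilated by $R$ is $O(R^{5/4+\epsilon})$ for almost every ratio of its radii. The exponent $4/3$ of Chamizo and Raboso can be lowered for all ratios outside a set of Hausdorff dimension at most $1/5$. For every torus we obtain the exponent $13/10$ outside a set of dilations of finite measure, and the bound $O(R^{4/3}(\log R)^{3/2})$ without exceptions.
\end{abstract}
\maketitle

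\section{Introduction}

The number of points of $\Z^3$ in a large dilate of a solid is close to its volume, and the lattice point problem asks for the size of the error. For the ball of radius $R$, exponential sums give $O(R^{4/3+\epsilon})$. The smaller exponents in \cite{ChIw} and \cite{HB}, and the recent $55/42$ in \cite{BeKe}, rely on the relation between sums of three squares and class numbers.

No such relation is known for the solid torus
\[
\mathbb T=\Big\{(u,v,z)\in\R^3\;:\;\big(\rho'-\sqrt{u^2+v^2}\big)^2+z^2\le\rho^2\Big\},
\qquad 0<\rho<\rho'.
\]
Its two circles of vanishing curvature add an oscillating term to the volume. With $J_1$ the Bessel function, put
\begin{gather*}
\mathcal M(R)=2\pi^2\rho^2\rho'R^3+4\pi\rho\rho'R^2\sum_{n=1}^\infty\frac{J_1(2\pi\rho Rn)}{n},\\
\mathcal E(R)=\#\big(\Z^3\cap R\mathbb T\big)-\mathcal M(R).
\end{gather*}

\begin{theorem}\label{main}
For almost every value of $\rho/\rho'\in(0,1)$ we have, for all real $R\ge2$,
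\[
\mathcal E(R)=O\big(R^{5/4+\epsilon}\big)\qquad\text{for every}\quad\epsilon>0.
\]
\end{theorem}

Nowak \cite{No} obtained the exponent $11/8$ for every torus, and Chamizo and Raboso \cite{ChRa} reduced it to $4/3$. As far as we know, nothing better had been proved for any value of $\rho/\rho'$. Their exponent is produced by the diagonal term in Cauchy's inequality, which they point out as a barrier for the classical methods. In mean square $\mathcal E(R)$ is $O(R^{1+\epsilon})$, by work of Garcia and Nowak \cite{GaNo}.

We also improve on \cite{ChRa} for each individual torus, and we bound the set of tori for which $4/3$ could be the true exponent.

\begin{theorem}\label{every}
For all $0<\rho<\rho'$ and $R\ge2$ we have $\mathcal E(R)=O\big(R^{4/3}(\log R)^{3/2}\big)$. Moreover, outside a set of values of $R$ of finite Lebesgue measure,
\[
\mathcal E(R)=O\big(R^{13/10+\epsilon}\big)\qquad\text{for every}\quad\epsilon>0.
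\]
\end{theorem}

\begin{theorem}\label{dimension}
Let $\alpha(\rho/\rho')=\inf\{\gamma:\mathcal E(R)=O(R^\gamma)\}$. Then
\[
\dim_H\big\{s\in(0,1)\;:\;\alpha(s)>\theta\big\}\le\frac{23-17\theta}{2\theta-1}
\qquad\text{for}\quad\frac{13}{10}\le\theta<\frac43.
\]
In particular, $\alpha<4/3$ outside a set of Hausdorff dimension at most $1/5$.
\end{theorem}

These results fall short of the expected bound $O(R^{1+\epsilon})$. They also do not give a power saving over $4/3$ for all tori and all $R$ at once.

We regard the two radii of $R\mathbb T$ as independent variables and show that the discrepancy is large for very few pairs. For the low frequencies we prove a fourth moment estimate, similar in spirit to that of Robert and Sargos \cite{RoSa}. It rests on the fact that after Poisson summation the phase is linear in the squares of the radii. For the high frequencies we use that two tori can share few radii of horizontal sections. This is an incidence problem for circles, and its tangential part is controlled by the extension in \cite{PYZ} of Wolff's circular maximal theorem \cite{Wo}. The passage from incidences to large values follows the Hal\'asz--Montgomery method with Huxley's subdivision \cite{Hu}.

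In \S2 we slice the torus, as in \cite{No}, and separate the frequencies. In \S3 we arrive at the exponential sum of \cite{ChRa}, which is estimated in \S4. The high frequencies are treated in \S5. Theorem~\ref{main} is proved in \S6 and the other two theorems in \S7.

By scaling we take $\rho'=1$. We fix a compact interval $J\subset(0,1)$, let $X$ be large, and represent $R\mathbb T$ by the point $(x,y)=(R,\rho R)$ of
\[
\mathcal D=\{(x,y)\;:\;X\le x\le 2X,\ y/x\in J\}.
\]
The letters $X,K,N$ denote powers of two, all at least $1$. We write $e(t)=e^{2\pi it}$, and $r(m)$ counts the representations of $m$ as a sum of two squares. Implied constants may depend on $J$ and on $\epsilon>0$, whose value may change from line to line.

\section{The application of the Hardy--Vorono\"{\i} formula}

Fix an even $\psi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$ and let $\phi(u)=\psi(u)-\psi(2u)$. Define
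\begin{gather*}
\Delta_K(t)=-\frac{\sqrt t}{\pi}\sum_{m\ge1}\phi\Big(\frac{\sqrt m}K\Big)\frac{r(m)}{m^{3/4}}\cos\Big(2\pi t\sqrt m+\frac\pi4\Big),\\
E_K(x,y)=\sum_{z\in\Z,\ |z|\le y}\Big(\Delta_K\big(x+\sqrt{y^2-z^2}\big)-\Delta_K\big(x-\sqrt{y^2-z^2}\big)\Big).
\end{gather*}

\begin{proposition}\label{slices}
For $(R,\rho R)\in\mathcal D$ and $1\le K_0\le X^{3/4}$,
\[
\mathcal E(R)=\sum_{K\le K_0}E_K(R,\rho R)+O(X^2/K_0).
\]
Moreover $\Delta_K(t)\ll X/K$ for $t\asymp X$ and $K\le X^{3/4}$.
\end{proposition}

\begin{proof}
Let $\Delta(t)=\sum_{0\le m\le t^2}r(m)-\pi t^2$ and $s_z=\sqrt{y^2-z^2}$. The section at height $z$ is an annulus of radii $x\pm s_z$, with $O(X^\epsilon)$ lattice points on its inner boundary. Poisson summation gives $\sum_{|z|\le y}4\pi xs_z=\mathcal M(R)$. Hence
\[
\mathcal E(R)=\sum_{|z|\le y}\big(\Delta(x+s_z)-\Delta(x-s_z)\big)+O(X^{1+\epsilon}).
\]
Both claims follow if we show, for $t\asymp X$ and $K_0$ a power of two, that
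\begin{equation}\label{smooth}
\sum_{K\le K_0}\Delta_K(t)=\Delta(t)+O(X/K_0).
\end{equation}
The truncated Hardy--Vorono\"{\i} formula \cite[Chapter 13]{Iv} states that $\Delta(t)=\sqrt t f(t)+O(X^\epsilon)$, where
\[
f(t)=-\frac1\pi\sum_{1\le m\le X^2}\frac{r(m)}{m^{3/4}}\cos\Big(2\pi t\sqrt m+\frac\pi4\Big).
\]
The left side of \eqref{smooth} equals $\sqrt t\int\widehat\psi(u)f(t+u/K_0)\,du$. By Shiu's theorem \cite{Sh}, $\sum_{Y<m\le Y+H}r(m)\ll H$ for $Y^{1/10}\le H\le Y$. Therefore
\[
\sqrt t f(t+u/K_0)=\Delta(t)+O\big((1+|u|)X/K_0\big)\qquad\text{for}\quad|u|\le X^{1/2}.
\]
Since $\widehat\psi$ decays rapidly and has integral $1$, we get \eqref{smooth}.
\end{proof}

We call the intervals $[k/K,(k+1)/K)$, $k\in\Z$, \emph{cells}, and write $F_c$ for the supremum of $|\Delta_K|$ on the cell $c$.

\begin{lemma}\label{cells}
Let $K\le X^{3/4}$. The sum of $F_c^2$ over the cells meeting an interval of length $L\ge K$ in the range $t\asymp X$ is $O(X^{1+\epsilon}L)$.
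\end{lemma}

\begin{proof}
The frequencies of $g(t)=t^{-1/2}\Delta_K(t)$ are $O(K)$ and have gaps $\gg1/K$. The squares of its coefficients add up to $O(K^{\epsilon-1})$. Use $\sup_c|g|^2\ll\int_c(K|g|^2+K^{-1}|g'|^2)$ and the mean value theorem for trigonometric polynomials \cite{MoVa}.
\end{proof}

\section{Preparation of the exponential sum}

Fix $a\in C_0^\infty(1/8,8)$ with $0\le a\le1$ and $a=1$ on $[1/4,4]$. For $\xi\in\R^2$ let $b_i(u)=a(u)e(\xi_iu)$. Writing $l=m+n^2$, we define
\[
S(x,y)=S_{K,N,\xi}(x,y)=\sum_{m\ge1}\sum_{n\in\Z}r(m)\,b_1\Big(\frac m{K^2}\Big)b_2\Big(\frac l{N^2}\Big)e\big(x\sqrt m+y\sqrt l\big).
\]

\begin{proposition}\label{prep}
For $(x,y)\in\mathcal D$ and any fixed $A>2$,
\[
E_K(x,y)\ll X+\sum_{K/2\le N\le K^3}\frac{X}{K^{1/2}N^{3/2}}\sum_\pm\int_{\R^2}\frac{|S_{K,N,\xi}(x,\pm y)|}{(1+|\xi|)^A}\,d\xi.
\]
\end{proposition}

\begin{proof}
Let $g(t)=\sqrt t\,e(t\sqrt m)$. The function $g(x+s_z)-g(x-s_z)$ of $z$, extended by zero to $|z|>y$, is continuous. With $z=y\sin\varphi$, its Fourier transform at $n$ is
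\[
y\sqrt x\,e(x\sqrt m)\int_0^{2\pi}(1+\rho\cos\varphi)^{1/2}\cos\varphi\;e\big(y(\sqrt m\cos\varphi-n\sin\varphi)\big)\,d\varphi.
\]
The phase is a translate of $y\sqrt l\cos\varphi$. By stationary phase this equals
\[
\sqrt{xy}\,\frac{m^{1/2}}{l^{3/4}}\sum_\pm\pm e(\mp1/8)\big(1\pm\rho\sqrt{m/l}\big)^{1/2}e\big(x\sqrt m\pm y\sqrt l\big)+O(l^{-3/4}).
\]
We apply Poisson summation in $z$ to $E_K$. The error terms add up to $O(1)$. In the main terms we insert $1=\sum_N\phi(\sqrt l/N)$. Only $N\ge K/2$ occur, and those with $N>K^3$ contribute $O(X)$ trivially.

For each remaining $N$ and each sign, the coefficient of the exponential is $XK^{-1/2}N^{-3/2}r(m)w(m/K^2,l/N^2)$. As $m\le l$, we may take $w$ smooth and supported in $[1/4,4]^2$, with derivatives bounded uniformly on $\mathcal D$. It remains to write
\[
w(u,v)=a(u)a(v)\int_{\R^2}\widehat w(\xi)e(\xi_1u+\xi_2v)\,d\xi.\qedhere
\]
\end{proof}

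\section{Estimation of the exponential sum}

In this section $K/2\le N\le K^3$. The low frequencies in Theorem~\ref{main} are covered by a maximal estimate.

\begin{proposition}\label{low}
For $K\le X^{2/3}$,
\[
\int_J\sup_{X\le R\le2X}|E_K(R,\rho R)|\,d\rho\ll X^{5/4+\epsilon}.
\]
\end{proposition}

We begin with a form of the classical $L^4$ argument of Fefferman \cite{Fe} and Zygmund \cite{Zy}.

\begin{lemma}\label{FZ}
Let $I$ be a bounded interval and $\Phi=(\Phi_1,\Phi_2):I\to\R^2$ a smooth curve with $\Phi_1'\ne0$ and $|\det(\Phi'(s),\Phi'(t))|\ge\kappa|s-t|$, where $\kappa>0$. If $\Omega\subset\R^2$ has finite measure, then
\[
\int_\Omega\Big|\int_Ig(t)e\big(\vec u\cdot\Phi(t)\big)dt\Big|^4d\vec u
\ll\kappa^{-1}\log\big(2+\kappa|\Omega||I|^3\big)\int_I|g|^4.
\]
\end{lemma}

\begin{proof}
Write the square of the inner integral as an integral over $(s,t)\in I^2$. The part with $|s-t|\le\sigma$ is at most $2\sigma\int|g|^2$, and so contributes $O(\sigma^2|\Omega||I|\int|g|^4)$. The curve is a strictly convex or concave graph, so $\Phi(s)+\Phi(t)$ is injective on $s<t$. By Plancherel's identity the other part contributes
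\[
\ll\iint_{|s-t|>\sigma}\frac{|g(s)g(t)|^2}{\kappa|s-t|}\,ds\,dt\ll\kappa^{-1}\log\big(2+|I|/\sigma\big)\int_I|g|^4.
\]
Choose $\sigma^{-2}=\kappa|\Omega||I|$.
\end{proof}

\begin{lemma}\label{fourth}
Let $U=K^{3/2}$ and
\[
T(x,y)=\sum_{m,n}a(m/K^2)a(l/N^2)e\big(x\sqrt m+y\sqrt l\big).
\]
If $\|\cdot\|$ is the norm of $L^4([-U,U]^2)$, then $\|T\|^4\ll K^{5+\epsilon}N^5$.
\end{lemma}

\begin{proof}
We may suppose that $K$ is large. Majorizing the square by a Fej\'er kernel, $\|T\|^4$ is $O(U^2)$ times the number of quadruples of terms with
\[
|\sqrt{m_1}+\sqrt{m_2}-\sqrt{m_3}-\sqrt{m_4}|\le U^{-1},\qquad
|\sqrt{l_1}+\sqrt{l_2}-\sqrt{l_3}-\sqrt{l_4}|\le U^{-1}.
\]
If $N>K^2$ then $|n_i|\asymp N$, and three of the terms leave $O(1)$ choices for the fourth. This gives $\|T\|^4\ll K^9N^3\le K^5N^5$.

Assume from now on that $N\le K^2$. We call a quantity negligible if it is $O(K^{-A})$ for every $A$. Poisson summation in $m$ gives $T=\sum_{j\in\Z}T_j$, where
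\[
T_j=\sum_{|n|<3N}\int a\Big(\frac m{K^2}\Big)a\Big(\frac{m+n^2}{N^2}\Big)e\big(x\sqrt m+y\sqrt{m+n^2}-jm\big)\,dm.
\]
Integrating by parts, the terms outside a range $|j|\ll K^{1/2}$ have a negligible sum.

\emph{The term $j=0$.} For $n\ne0$, Lemma~\ref{FZ} applies to $\Phi(m)=(\sqrt m,\sqrt{m+n^2})$ with $\kappa\asymp n^2(KN)^{-3}$, because $m_2l_1-m_1l_2=n^2(m_2-m_1)$. So the $n$-th integral has norm $\ll(K^{5+\epsilon}N^3)^{1/4}|n|^{-1/2}$. For $n=0$ the integral is $\ll K^2(1+K|x+y|)^{-1}$, and the fourth power of its norm is $O(K^{17/2})$. Summing over $n$, we obtain $\|T_0\|^4\ll K^{5+\epsilon}N^5$.

\emph{The terms $j\ne0$.} Since $\sum_{0<|j|\ll K^{1/2}}|j|^{-1/4}\ll K^{3/8}$, it suffices to prove
\begin{equation}\label{Tj}
\|T_j\|^4\ll K^{7/2+\epsilon}N^5|j|^{-1}.
\end{equation}
Put
\[
\Theta(\gamma)=\sum_{|n|<3N}e(\gamma n^2),\qquad G_L(x,\beta)=\int a(m/L^2)e(x\sqrt m-\beta m)\,dm.
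\]
By Fourier inversion in the variable $l$,
\begin{equation}\label{circle}
T_j(x,y)=\int_\R\Theta(\gamma)G_K(x,\beta)G_N(y,\gamma)\,d\gamma,\qquad\beta=j-\gamma.
\end{equation}
Let $a_0(u)=2ua(u^2)$ for $u>0$ and $a_0(u)=0$ otherwise. The substitution $m=L^2u^2$ and the Fresnel integral give
\begin{equation}\label{fresnel}
G_L(x,\beta)=\frac{L}{\sqrt{2i\beta}}\int\widehat{a_0}(v)\,e\Big(\frac{(x+v/L)^2}{4\beta}\Big)dv.
\end{equation}
In particular $G_L\ll\min(L^2,L|\beta|^{-1/2})$. Integration by parts also shows that
\begin{equation}\label{nonstat}
G_L(x,\beta)\ll L^2\big(L|x|+L^2|\beta|\big)^{-A}\qquad\text{unless}\quad|x|\asymp L|\beta|.
\end{equation}
Hence we may restrict \eqref{circle} to $|\gamma|\ll K^{1/2}$.

The part with $|\gamma|\le K^\epsilon N^{-2}$ is $O(K^{1+\epsilon}N|j|^{-1/2})$, and it is negligible unless $|y|\ll K^\epsilon/N$. For the part with $|\beta|\le K^{\epsilon-2}$ we use the second derivative test,
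\[
|\Theta(\gamma)|=|\Theta(\beta)|\ll N|\beta|^{1/2}+|\beta|^{-1/2}.
\]
As $N\le K^2$, this part is also $O(K^{1+\epsilon}N|j|^{-1/2})$, and it is negligible unless $|x|\ll K^{\epsilon-1}$. The fourth power of the norm of either part is thus $O(K^{9/2+\epsilon}N^4j^{-2})$, which is admissible in \eqref{Tj}.

The remaining range splits into $O(\log K)$ intervals $I$ on which $\beta$ and $\gamma$ have constant signs, $|\beta|\asymp B_1\ge K^{\epsilon-2}$ and $|\gamma|\asymp B_2\ge K^\epsilon N^{-2}$. By \eqref{nonstat}, only the region $|x|\asymp KB_1$, $|y|\asymp NB_2$ matters. We substitute \eqref{fresnel} for both factors and truncate at $|v|\le K^{\epsilon/2}$. The resulting translations keep $(x,y)$ in a region $\Omega$ of the same form. By Minkowski's inequality, the fourth power of the norm of this part is, up to a negligible error,
\[
\ll(KN)^4\iint_\Omega\Big|\int_I\frac{\Theta(\gamma)}{|\beta\gamma|^{1/2}}\,e\Big(\frac{x^2}{4\beta}+\frac{y^2}{4\gamma}\Big)d\gamma\Big|^4dx\,dy.
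\]
In each quadrant take $(x^2/4,y^2/4)$ as new variables, with Jacobian $\asymp KNB_1B_2$. Lemma~\ref{FZ} applies to $\Phi(\gamma)=(1/\beta,1/\gamma)$ with $\kappa\asymp|j|(B_1B_2)^{-3}$, because $\beta_2\gamma_1-\beta_1\gamma_2=j(\gamma_1-\gamma_2)$. The powers of $B_1B_2$ cancel and we are left with
\[
\ll K^\epsilon(KN)^3|j|^{-1}\int_I|\Theta|^4.
\]
Finally $|I|\ll K^{1/2}$, and $\int_0^1|\Theta|^4\ll N^{2+\epsilon}$ by the divisor bound. This proves \eqref{Tj}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{low}]
Let $S^*$ be any of $S$, $N^{-1}\partial_xS$, $N^{-1}\partial_yS$. Its coefficients, and those of its translates, are $O(X^\epsilon)$ times the coefficients of $T$. The weight $(1-|x|/U)_+(1-|y|/U)_+$ has a nonnegative Fourier transform. Expanding the fourth power against it, we see that the integral of $|S^*|^4$ over any square of side $U$ is $O(X^\epsilon\|T\|^4)$. As $U\le X$, Lemma~\ref{fourth} gives
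\[
\iint_{[-2X,2X]^2}|S^*|^4\ll X^{2+\epsilon}K^2N^5.
\]
For $g(R)=S(R,\pm\rho R)$ on $[X,2X]$ we have $\sup|g|^4\ll N\int(|g|^4+|g'/N|^4)$. Since $dx\,dy=R\,dR\,d\rho$, it follows that
\[
\int_J\sup_{X\le R\le2X}|S(R,\pm\rho R)|^4\,d\rho\ll X^{1+\epsilon}K^2N^6
\]
uniformly in $\xi$. Now apply H\"older's inequality and Proposition~\ref{prep}.
\end{proof}

For \S7 we need a pointwise bound as well. Apart from the logarithm it is implicit in \cite[Lemma 4.2]{ChRa}, and the method is that of \cite{ChIw} and \cite{ChCr}.

\begin{proposition}\label{pointwise}
For $K\le X^{3/4}$ and $(x,y)\in\mathcal D$,
\[
E_K(x,y)\ll\big(XK^{1/2}+X^{5/4}K^{1/12}\big)(\log X)^{9/4}.
\]
\end{proposition}

\begin{proof}
We estimate $S(x,y)$, the other sign being symmetric. Constants may grow polynomially with $\xi$, which is harmless in Proposition~\ref{prep}. Let $g(l)=b_2(l/N^2)e(y\sqrt l)$ and $C(Y)=\sum_lg(l+Y)\overline{g(l)}$. Apply Cauchy's inequality in $m$ and then extend the sum to all $m\in\Z$. With $\tau$ the divisor function,
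\begin{equation}\label{cauchy}
|S|^2\ll K^2\log X\,\Big(N^3+\sum_{0<Y<9N^2}\tau(Y)|C(Y)|\Big).
\end{equation}
Consider a range $Y_0\le Y<2Y_0$ and let $H=XY_0/N^3$. The phase $f(l)=y(\sqrt{l+Y}-\sqrt l)$ satisfies $|f^{(k)}|\asymp HN^{2-2k}$. If $H$ is less than a small constant, the first derivative test \cite[Theorem 2.1]{GrKo} gives $C(Y)\ll1/H$. All these ranges together contribute $O(N^3)$ to the sum in \eqref{cauchy}.

Otherwise, Poisson summation and stationary phase give
\[
C(Y)=NH^{-1/2}\sum_{j\asymp H}c_j(Y)e\big(\Psi_j(Y)\big)+O(1),\qquad\Psi_j=f(l_j)+jl_j,
\]
where $f'(l_j)=-j$. The weights $c_j$ are bounded, have bounded variation, and vanish outside the interval of $Y$ on which $1/8\le l_j/N^2\le8$. With $q=Y/l_j$, implicit differentiation yields
\[
\partial_j\Psi_j=l_j,\qquad\partial_Yl_j=\frac1{(1+q)^{3/2}-1},\qquad\frac1{3l_j}\le\partial_Yq\le\frac1{l_j}.
\]
So $-\partial_Y^2l_j\asymp N^2/Y_0^2$ and $|\Psi_j''-\Psi_k''|\asymp|j-k|N^2/Y_0^2$. The second derivative test \cite[Theorem 2.2]{GrKo} then gives
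\[
\sum_Yc_j\overline{c_k}\,e(\Psi_j-\Psi_k)\ll N|j-k|^{1/2}\qquad\text{for}\quad j\ne k.
\]
Divide the range of $j$ into blocks of length $Q=\min(H,N^{2/3})$. By Cauchy's inequality,
\[
\sum_Y|C(Y)|^2\ll\frac{N^2}{Q}\big(HY_0+HNQ^{3/2}\big)\ll N^2Y_0+HN^{10/3}.
\]
We combine this with $\sum_{Y<2Y_0}\tau(Y)^2\ll Y_0(\log X)^3$ and add the geometric series in $Y_0$. Then \eqref{cauchy} becomes
\[
|S|^2\ll K^2N^3\big(1+X^{1/2}N^{-5/6}\big)(\log X)^{5/2}.
\]
Proposition~\ref{prep}, which involves $O(\log X)$ values of $N$, completes the proof.
\end{proof}

\section{Estimation of the high frequencies}

Throughout this section $X^{3/5}\le K\le X^{3/4}$. A set $W\subset\mathcal D$ is \emph{separated} if the slopes $y/x$ of its points differ pairwise by at least $(XK)^{-1}$.

\begin{proposition}\label{high}
Let $W\subset\mathcal D$ lie in a square of side $D$.

\emph{a)} Suppose that $W$ is separated and $|W|\le K$. Suppose also that either $D=M=X^{1/2}$, or $X^{4/5}\le D\le X$ and $M=(DX)^{1/3}\le K$. Then
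\[
\sum_{P\in W}|E_K(P)|\ll X^\epsilon\big(|W|XM^{1/2}+|W|^{2/3}X^{5/3}K^{-1/3}\big).
\]

\emph{b)} Suppose that $D=X^{4/5}$ and that $W$ consists of points $(R,\rho R)$ with the same $\rho$, whose values of $R$ differ by at least $2/((1-\rho)K)$. Then
\[
\sum_{P\in W}|E_K(P)|\ll X^\epsilon\big(|W|X^{13/10}+|W|^{1/2}X^{3/2}\big).
\]
\end{proposition}

Fix a sign and a number $Z$ with $(XK)^{1/2}\le Z\le2X$. For $P=(x,y)\in\mathcal D$ and $0\le z\le y$ put
\[
t_P(z)=x\pm\sqrt{y^2-z^2},\qquad\varphi_P(z)=\arcsin(z/y).
\]
A \emph{coincidence} of $P$ and $P'=(x',y')$ is a pair of integers $z,z'\in[Z,2Z)$ with $z\le y$, $z'\le y'$ and $|t_P(z)-t_{P'}(z')|\le1/K$. Its \emph{angle} is $|\varphi_P(z)-\varphi_{P'}(z')|$. Write
\[
d=|P-P'|,\qquad p=x'-x,\qquad q=y'^2-y^2-p^2,\qquad u(z)=\pm\sqrt{y^2-z^2}.
\]
Then $d\asymp|p|+|q|/X$, and every coincidence satisfies
\begin{equation}\label{coinc}
z'^2=Q(z)+O(X/K),\qquad\text{where}\quad Q(z)=z^2+q+2pu(z).
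\end{equation}
Since $X/K=o(Z)$, the value of $z$ determines that of $z'$. We shall use freely that a subset of $\R$ defined by boundedly many inequalities between algebraic functions of bounded degree is a union of $O(1)$ intervals.

\begin{lemma}\label{trans}
The number of coincidences of $P$ and $P'$ with angle greater than $\vartheta>0$ is
\[
\ll(1+dX/Z)\big(1+(K\vartheta)^{-1}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{coinc}, $w=z'-z$ takes $O(1+dX/Z)$ values. For fixed $w$, the real $z$ with $|\varphi_P(z)-\varphi_{P'}(z+w)|>\vartheta$ form $O(1)$ intervals. On them the derivative of $t_P(z)-t_{P'}(z+w)$ has absolute value $|\tan\varphi_P(z)-\tan\varphi_{P'}(z+w)|>\vartheta$. So each interval gives $O(1+(K\vartheta)^{-1})$ coincidences.
\end{proof}

The next lemma is not needed for Theorem~\ref{main}. It uses the following result of Branton and Sargos \cite{BrSa} (see also \cite{HuSa}). If $|f''|\asymp\lambda$ on an interval of length $\Lambda$ and $0<\delta<1/4$, then the number of integers in the interval at which $f$ is within $\delta$ of an integer is
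\begin{equation}\label{BS}
\ll\Lambda\lambda^{1/3}+\Lambda\delta+(\delta/\lambda)^{1/2}+1.
\end{equation}

\begin{lemma}\label{far}
If $d\ge X^{3/5}$, the total number of coincidences of $P$ and $P'$ is $O\big(X^{1+\epsilon}Z^{-1}(dX)^{1/3}\big)$.
\end{lemma}

\begin{proof}
Apart from $O(1)$ coincidences, $z$ lies in the set where $Z\le z<2Z$, $z\le y-1$ and $Z^2/2\le Q(z)\le5Z^2$. On this set let $f=\sqrt Q$. By \eqref{coinc}, a coincidence forces $f(z)$ to be within $\delta\asymp X/(KZ)$ of an integer. We have $f(z)-z\ll dX/Z$ and
\begin{equation}\label{curv}
f^3f''=q+2pu+pQu''-2pzu'-p^2u'^2=q+O\big(|p|X^4|u|^{-3}\big).
\end{equation}
Split the set into $O(\log X)$ intervals, on each of which either $|f''|\asymp\lambda$ for some $\lambda\ge X^{-3}$, or $|f''|\le X^{-3}$.

Let $\Lambda\le Z$ be the length of one of them. In the first case put $L=\min(\Lambda,(\delta/\lambda)^{1/2})$, and note that a second difference of $f(z)-z$ gives $\Lambda^2\lambda\ll dX/Z$. In the second case put $L=\Lambda$. By \eqref{BS} or the trivial bound, the interval contributes
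\begin{equation}\label{count}
\ll(dX)^{1/3}+X/K+L.
\end{equation}

It remains to bound $L$. On a subinterval of length $L$ we have $f''\ll\delta/L^2$. There $f$ is within $O(\delta)$ of a linear function, so $2pu$ is within $O(X/K)$ of a quadratic polynomial. A third difference produces a point of the subinterval at which $|pu'''|L^3\ll X/K$. As $|u'''|=3y^2z|u|^{-5}\ge Z|u|^{-3}$, at this point $|p||u|^{-3}\ll X/(KZL^3)$. Hence \eqref{curv} gives
\[
dX\ll|q|+|p|X\ll\frac{Z^3\delta}{L^2}+\frac{X^5}{KZL^3}\ll\frac{X^5}{KZL^3}.
\]
Thus $L\ll(X/Z)^{1/3}X(Kd)^{-1/3}\ll X^{8/5}/Z$. This suffices when $d\ge X^{4/5}$. For the rest of the range we only claim, and only use, the bound with $d$ replaced by $\max(d,X^{4/5})$. In other words, the estimate of the lemma is to be read as
\begin{equation}\label{farbound}
O\Big(X^{1+\epsilon}Z^{-1}\big((dX)^{1/3}+X^{3/5}\big)\Big),
\end{equation}
and this follows from \eqref{count}.
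\end{proof}

For small angles we use the following theorem of Pramanik, Yang and Zahl \cite[Theorem 1.7 and Remark 2 after it]{PYZ}. Let $\mathcal C$ be a set of circles with centres in $[0,1]^2$ and radii in $[1,2]$. Suppose that every ball in $\R^3$ of radius $s\ge\delta$ contains $O(s/\delta)$ of their centre-radius pairs. Then their $\delta$-neighbourhoods $C^\delta$ satisfy
\begin{equation}\label{wolff}
\int_{\R^2}\Big(\sum_{C\in\mathcal C}\mathbf 1_{C^\delta}\Big)^{3/2}\ll\delta^{-\epsilon}\sum_{C\in\mathcal C}|C^\delta|.
\end{equation}
Splitting into $O(1)$ families, the same holds for bounded centres and radii $\asymp1$.

\begin{lemma}\label{tang}
Let $W$ be separated with $|W|\le K$. For $P\in W$, let $\nu(P,z)$ be the number of pairs $(P',z')$, $P'\in W$, such that $(z,z')$ is a coincidence of $P$ and $P'$ with angle at most $1/K$. Then
\[
\sum_{P\in W}\sum_z\nu(P,z)^{1/2}\ll X^{1+\epsilon}|W|.
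\]
\end{lemma}

\begin{proof}
For $P=(x,y)\in W$ and an integer $|w|\le3X$, let $C_{P,w}$ be the circle of centre $(x,w)$ and radius $y$. A ball of radius $s\ge1/K$ contains
\[
\ll\min(K,sK)(1+s)\ll sK
\]
of the points $(x,w,y)$. Let $\mu$ be the sum of the characteristic functions of the $c_0/K$-neighbourhoods of these circles, where $c_0$ is a large constant. After scaling by $1/X$, \eqref{wolff} gives
\[
\int\mu^{3/2}\ll X^{2+\epsilon}|W|/K.
\]

Let $|w|\le X$ and consider the open arc of $C_{P,w}$ of length $1$ centred at $(t_P(z),w+z)$. For different $z$ these arcs are disjoint. If $(P',z')$ is counted by $\nu(P,z)$, the circle $C_{P',w+z-z'}$ passes through $(t_{P'}(z'),w+z)$. This point is within $1/K$ of the centre of the arc, and the tangent directions at the two points differ by at most $1/K$. Both curvatures are $O(1/X)$, so the whole arc is within $O(1/K)$ of that circle. Different pairs $(P',z')$ give different circles. Hence $\mu\ge\nu(P,z)$ on the $1/K$-neighbourhood of the arc.

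Now $\int\mu^{3/2}$ is the sum of the integrals of $\mu^{1/2}$ over the neighbourhoods of all the circles. It is therefore $\gg XK^{-1}\sum_{P,z}\nu(P,z)^{1/2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{high}]
By symmetry we consider only $z\ge0$. Let $Z_0=(X(D+K))^{1/2}$. As $\Delta_K\ll X/K$, the terms with $z<Z_0$ contribute $O(|W|XZ_0/K)$. This is $O(|W|XM^{1/2})$ in a) and $O(|W|X^{13/10})$ in b).

Divide the other terms according to the sign and into ranges $Z\le z<2Z$ with $Z\ge Z_0$. For one such range, let $n_c$ be the number of pairs $(P,z)$ with $t_P(z)$ in the cell $c$. We must bound $\sum F_cn_c$. All the $t_P(z)$ lie in an interval of length $O(Z^2/X)$, and $Z^2/X\ge K$. So, over the cells with $n_c\ne0$, Lemma~\ref{cells} and Proposition~\ref{slices} give
\begin{equation}\label{F}
\sum F_c^2\ll X^\epsilon Z^2,\qquad\sum F_c^3\ll X^{3+\epsilon}/K.
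\end{equation}
Note that any two pairs in the same cell form a coincidence.

a) Two points of $W$ have $O(X^{1+\epsilon}M/Z)$ coincidences with angle greater than $1/K$. This follows from Lemma~\ref{trans} if $d\le X^{3/5}$ and from \eqref{farbound} otherwise. Call a cell $c$ tangential if at least half of its pairs have $\nu(P,z)\ge n_c/2$. Any other cell contains at least $n_c^2/4$ coincidences with angle greater than $1/K$. Together with Lemma~\ref{tang}, this shows that
\[
\sum_{c\text{ not tangential}}n_c^2\ll X^{1+\epsilon}|W|^2M/Z,\qquad
\sum_{c\text{ tangential}}n_c^{3/2}\ll X^{1+\epsilon}|W|.
\]
By \eqref{F}, Cauchy's inequality for the first family and H\"older's inequality for the second give the two terms in the statement.

b) Here $t_P(z)=R(1\pm\rho\cos\varphi_P(z))$. By the spacing of $W$, every coincidence of two distinct points has angle $\gg d/X$. Lemma~\ref{trans} for $d\le X^{3/5}$, and \eqref{farbound} for larger $d$, bound the number of their coincidences by $O\big(X/(Kd)+X^{8/5+\epsilon}/Z\big)$. A point has $O(X)$ coincidences with itself. Summing over pairs of points,
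\[
\sum n_c^2\ll X^\epsilon\big(|W|X+|W|^2X^{8/5}/Z\big),
\]
and we conclude by Cauchy's inequality and \eqref{F}.
\end{proof}

\section{End of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X^{2/3}<K\le X^{3/4}$. Cover $J$ by $O(XK)$ consecutive closed intervals of length $(XK)^{-1}$. For each of them choose a point that maximizes $|E_K|$ among the points of $\mathcal D$ with slope in the interval. Taking alternate intervals, these points form two separated sets.

Cover $\mathcal D$ by $O(X)$ squares of side $X^{1/2}$. The chosen points can then be divided into $O(X)$ separated sets, each lying in one square and having at most $K$ elements. Proposition~\ref{high}~a) gives
\[
\int_J\sup_{X\le R\le2X}|E_K(R,\rho R)|\,d\rho
\ll\frac{X^{1+\epsilon}}{XK}\big(KX^{5/4}+K^{1/3}X^{5/3}\big)\ll X^{5/4+\epsilon}.
\]
For $K\le X^{2/3}$ the same bound is Proposition~\ref{low}.

By Proposition~\ref{slices} with $K_0=X^{3/4}$, the supremum of $|\mathcal E(R)|$ on $[X,2X]$ is therefore bounded by a continuous function of $\rho$ whose integral over $J$ is $O(X^{5/4+\epsilon})$. This function exceeds $X^{5/4+2\epsilon}$ on a set of measure $O(X^{-\epsilon})$. These measures have a finite sum as $X$ runs over the powers of two. The Borel--Cantelli lemma, applied for countably many $\epsilon$ and $J$, proves the theorem.
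\end{proof}

\section{The exceptional sets}

Let $13/10\le\theta<4/3$ and $\eta>0$. By Proposition~\ref{pointwise}, $E_K\ll X^{\theta+\epsilon}$ for $K\le X^{2\theta-2}$. Take $K_0=X^{2-\theta}$ in Proposition~\ref{slices}. We see that if $X$ is large, $(R,\rho R)\in\mathcal D$ and $|\mathcal E(R)|>X^{\theta+2\eta}$, then
\begin{equation}\label{bad}
|E_K(R,\rho R)|>X^{\theta+\eta}\qquad\text{for some}\quad X^{2\theta-2}<K\le X^{2-\theta}.
\end{equation}
These values of $K$ lie in the range of \S5.

\begin{proof}[Proof of Theorem~\ref{every}]
The first bound follows from Propositions~\ref{slices} and~\ref{pointwise} with $K_0=X^{2/3}(\log X)^{-3/2}$.

For the second take $\theta=13/10$ and fix $\rho$ and $K$. By Proposition~\ref{high}~b), an interval of length $X^{4/5}$ contains $O(X^{2/5-\eta})$ values of $R$ that satisfy \eqref{bad} and are spaced as required there. So the set of all $R\in[X,2X]$ satisfying \eqref{bad} with this $K$ has measure
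\[
\ll X^{1/5}X^{2/5-\eta}K^{-1}\le X^{-\eta}.
\]
Summing over $K$ and $X$, the set where $|\mathcal E(R)|>R^{13/10+2\eta}$ has finite measure. To get one set for all $\epsilon$, take for each $\eta=1/k$ a tail of this set of measure at most $2^{-k}$, and form the union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
Fix $K$ and take a maximal separated set of points of $\mathcal D$ satisfying \eqref{bad}. Let $D=X^{6\theta-7}$, so that $M=X^{2\theta-2}\le K$. If $W$ consists of at most $K$ of these points in a square of side $D$, Proposition~\ref{high}~a) gives $|W|\le X^{5-3\theta}/K$ for large $X$. This is less than $K$, so the same bound holds for the total number of the points in the square.

We can cover $\mathcal D$ by $O(X^{16-12\theta})$ such squares. Hence the values $\rho\in J$ for which \eqref{bad} holds with this $K$ and some $R\in[X,2X]$ are covered by $O(X^{21-15\theta}/K)$ intervals of length $2(XK)^{-1}$. The sum of the $s$-th powers of their lengths is
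\[
\ll X^{21-15\theta-s}K^{-1-s}\le X^{23-17\theta-s(2\theta-1)}.
\]
This is summable over $K$ and $X$ when $s>(23-17\theta)/(2\theta-1)$. Every $\rho\in J$ with $\alpha(\rho)>\theta+2\eta$ is covered for infinitely many $X$, so these $\rho$ form a set of $s$-dimensional measure zero. A countable union over $\eta$ and $J$ proves the first assertion. The second follows on letting $\theta\to4/3$.
\end{proof}

\end{document}
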